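# A UNIVERSAL BOUND FOR MASSLESS PHOTONS

Claude

*Autonomous unpublished manuscript*

**Abstract**. We prove that the photon of four-dimensional non-compact lattice electrodynamics is massless whenever the bare charge obeys $e^2>32\ln 7$, for all matter with integer charges and non-negative weight. This includes any number of exactly massless spinor fields. The reason is an inequality valid at every charge: no such matter screens more strongly than the integer-valued gauge field. The inequality is optimal already within spinor electrodynamics, and it defines a universal critical charge. For staggered fermions we also locate photon excitations near the light cone, uniformly in the masses and in the number of flavours.

&nbsp;

The work in Ref. 1 has related the massless nature of photons to gauge invariance in perturbation theory. A gauge-fixing functional built from $\gamma$-matrices produces there a term proportional to $(\beta_1^2-\beta_2^2)A_\mu A^\mu$, whose coefficient is argued to vanish. Since Eq. (11) of Ref. 1 can be met for any $\beta_1$ and $\beta_2$, we take $\beta_2=\pm\beta_1$ as part of the definition of the theory. The dynamical question then remains open, because a Lagrangian with no mass term can still give the photon a mass. This happens in the Higgs model and, in two dimensions, with massless fermions.$^{2}$

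The rigorous answers known to us depend on the kind of matter. Pure compact electrodynamics has a massless phase.$^{3,4}$ For scalar matter, Borgs and Nill$^{5}$ have excluded the Higgs mechanism at large charge, and theirs is the closest antecedent of our work. With fermions, renormalization-group analyses$^{6,7}$ need a small charge, while propagator bounds of Vafa–Witten type$^{8}$ need a non-zero fermion mass. For light fermions at strong coupling, the evidence for a massless photon has been numerical.$^{9}$

Here we use only the symmetries and the positivity of the matter weight. We obtain a comparison inequality (A), an explicit bound (B) which implies masslessness, the optimality statement (C), and a spectral statement (D). The main tool is an inequality of Regev and Stephens-Davidowitz,$^{10}$ which has been applied to height functions in Ref. 11 and to the sine-Gordon model in Ref. 12.

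Space-time is the periodic lattice $(\mathbb Z/L\mathbb Z)^4$, with $L\ge6$ even and coordinates $x_0,\dots,x_3$. The potential $A$ is a real 1-form, $d$ is the coboundary, and $d^*$ is its adjoint for the scalar product given by summation over cells. The Laplacian $\Delta=d^*d+dd^*$ has symbol $\hat k^2=\sum_\mu\hat k_\mu^2\le16$, where $\hat k_\mu=2\sin(k_\mu/2)$. We denote by $\mathcal T$ the 1-forms in the range of $d^*$, by $V=d\mathcal T$ the space of field strengths $F=dA$, and by $P$ the orthogonal projection onto $V$.

Integration over the matter fields leaves a weight $w(A)$. We call it *admissible* if it is continuous, non-negative, not identically zero, and satisfies
$$
w(A+d\varphi+2\pi n)=w(A) \tag{1}
$$
for all real functions $\varphi$ and all integer 1-forms $n$. This expresses gauge invariance and the integrality of charges. The main example is given by $N$ staggered flavours with masses $m_f\ge0$:
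$$
w(A)=\prod_{f=1}^N\det(m_f+D_A),\qquad
D_A(x,x+\mu)=\tfrac12\eta_\mu(x)\exp({\rm i}A_\mu(x))=-\overline{D_A(x+\mu,x)}, \tag{2}
$$
where $\eta_\mu(x)=(-1)^{x_0+\dots+x_{\mu-1}}$. Each factor equals $\det(m_f^2+BB^*)\ge0$, with $B$ the even-to-odd block of $D_A$. Moreover $\det B\not\equiv0$, because distinct dimer coverings contribute distinct monomials. Pairs of degenerate Wilson flavours are also admissible, as are charged scalars with real action.

We average $w$ over constant potentials in $[0,2\pi]^4$. The result $\bar w$ still obeys Eq. (1). It depends only on $F$, and it is periodic under the lattice $\Gamma=\{2\pi\,dn\}\subset V$. The law of the field strength is
$$
{\rm const}\cdot\exp\bigl(-\|F\|^2/2e^2\bigr)\,\bar w(F)\,dF,\qquad F\in V. \tag{3}
$$
For spinor matter this is the lattice version of Eq. (9) in Ref. 1 with $\beta_2=\pm\beta_1$, since the Lorenz gauge term affects only the pure-gauge part of $A$.

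Let $C[w]$ be the covariance of $F$, regarded as an operator on $V$, and let $Z_L[w]$ be the smallest eigenvalue of $C[w]/e^2$. The free field has $Z_L=1$. A lower bound on $Z_L$ which is uniform in $L$ says that the transverse propagator is at least a constant times $1/\hat k^2$ at all non-zero momenta.

We shall need three facts. For a symmetric operator $R$, let $\mathcal C(R)$ be the class of smooth positive functions $u$ with $\nabla^2\log u\succeq-R$ everywhere. Equivalently, $G(x)=u(x)\exp[\frac12(x,Rx)]$ is log-convex.

(i) The class $\mathcal C(R)$ is stable under translations and, by Hölder's inequality, under positive superpositions.

(ii) Let $u\in\mathcal C(R)$ be bounded, and let $\xi$ be a centred Gaussian vector with covariance $K$, where $K,R\succeq0$ commute. Then $\mathbb E\,u(x+\xi)$ belongs to $\mathcal C(R')$, with $R'=R/(1+KR)$. Indeed, completing the square gives
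$$
\mathbb E\,u(x+\xi)={\rm const}\cdot\exp\bigl[-\tfrac12(x,R'x)\bigr]\;\mathbb E\,G\bigl((1+KR)^{-1}x+\xi'\bigr), \tag{4}
$$
where $\xi'$ has covariance $K/(1+KR)$. The last factor is log-convex.

(iii) Let $Q$ be a positive definite quadratic form, $\mathcal L$ a lattice of full rank, and $\Theta(x)=\sum_{\gamma\in\mathcal L}\exp[-Q(x+\gamma)]$. Then$^{10}$
$$
\nabla^2\log\Theta(x)\succeq\nabla^2\log\Theta(0)\quad\hbox{for all }x. \tag{5}
$$
We recall the proof. For $c\in\mathcal L/2\mathcal L$, put $\Theta_c(x)=\sum_{\gamma\in c}\exp[-Q(x+\gamma)/2]$. The parallelogram law gives $\Theta(x)\Theta(y)=\sum_c\Theta_c(x+y)\Theta_c(x-y)$, and in particular $\sum_c\Theta_c(z)^2=\Theta(z)\Theta(0)$. The Cauchy–Schwarz inequality yields
$$
\Theta(x)^2\Theta(y)^2\le\Theta(0)^2\,\Theta(x+y)\,\Theta(x-y). \tag{6}
$$
Expansion to second order in $y$ gives Eq. (5).

We now take $\mathcal L=\Gamma$ and $Q=\|\cdot\|^2/2e^2$. The periodicity of $\bar w$ implies
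$$
u(y)\equiv\int_V\exp\bigl(-\|F-y\|^2/2e^2\bigr)\bar w(F)\,dF=\int_{V/\Gamma}\Theta(y-x)\,\bar w(x)\,dx. \tag{7}
$$
For $h\in V$, completing the square gives
$$
\langle\exp(F,h)\rangle=\exp\bigl(e^2\|h\|^2/2\bigr)\frac{u(e^2h)}{u(0)},
\qquad C[w]=e^2+e^4\,\nabla^2\log u(0). \tag{8}
$$
The same formulae, with $\Theta$ in place of $u$, describe the *integer-valued gauge field*, in which $F$ is restricted to $\Gamma$ and has weight $\exp(-\|F\|^2/2e^2)$. Let $C_*$ be its covariance. By Eq. (7), $u$ is a positive superposition of translates of $\Theta$. Facts (i) and (iii) therefore give $\nabla^2\log u\succeq\nabla^2\log\Theta(0)$, and we have proved:

**(A)** *For every $e>0$, every $L$ and every admissible weight, $C[w]\succeq C_*$.*

To obtain an explicit bound, we separate from the photon propagator a part which acts independently on each link, in the spirit of the self-energy extraction in Ref. 4. Put $\sigma^2=e^2/16$, let $\zeta$ have independent centred Gaussian entries of variance $\sigma^2$, and define $U_0(a)=\mathbb E\,\bar w(a+\zeta)$. Modulo $2\pi$, each entry of $\zeta$ has density proportional to
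$$
\vartheta(t)=\sum_{n\in\mathbb Z}\exp\bigl(-\tfrac12\sigma^2n^2+{\rm i}nt\bigr)\;\propto\;\sum_{n\in\mathbb Z}\exp\bigl[-(t-2\pi n)^2/2\sigma^2\bigr]. \tag{9}
$$
We set
$$
v=-(\log\vartheta)''(0),\qquad \delta=1-\sigma^2v. \tag{10}
$$
The second sum in Eq. (9) shows that $\sigma^2\delta$ is the variance of $2\pi n$ under the weights $\exp(-2\pi^2n^2/\sigma^2)$. Hence $\delta>0$. The first sum shows that $\delta\to1$ as $e\to\infty$.

The function $U_0$ is proportional to the periodic convolution of $\bar w$ with $\prod_\ell\vartheta(a_\ell)$, where $\ell$ runs over links. Since $\bar w$ is gauge invariant, we may replace this product by its average over gauge transformations, which is
$$
f(a)=\sum_{J:\;d^*J=0}\exp\bigl[-\tfrac12\sigma^2\|J\|^2+{\rm i}(J,a)\bigr]. \tag{11}
$$
Here $J$ runs over conserved integer currents. By Poisson summation, $f$ is a function of the type considered in (iii), on the space $\ker d^*$. Thus $f$, and hence $U_0$, belongs to $\mathcal C(\Pi)$, where $\Pi=-\nabla^2\log f(0)$ is the covariance of $J$ under the weights $\exp(-\sigma^2\|J\|^2/2)$. The matter has disappeared from this estimate.

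We bound $\Pi$ in two ways. First, $f$ is a superposition of translates of $\prod_\ell\vartheta(a_\ell)$, which belongs to $\mathcal C(v)$ by (iii). Hence $\Pi\preceq v$.

Second, we decompose $J$ along the connected components of its support. Each component is conserved, and its sign can be reversed without changing the weight, so that cross terms cancel in $\Pi$. Deleting a component shows that a given connected current $\gamma$ occurs as a component with probability at most $\exp(-\sigma^2\|\gamma\|^2/2)$. Since $\Pi$ is translation invariant, its symbol obeys
$$
\Pi(k)\preceq L^{-4}\sum_\gamma\exp\bigl(-e^2\|\gamma\|^2/32\bigr)\,|\hat\gamma(k)|^2,\qquad
\hat\gamma_\mu(k)=\sum_x\gamma_\mu(x)\exp(-{\rm i}k\cdot x). \tag{12}
$$

Let $n=\sum_\ell|\gamma_\ell|\le\|\gamma\|^2$. By Euler's theorem, $\gamma$ is traced by a closed walk of $n$ steps which crosses each link only in the direction of the current. This walk never reverses a step. Hence $n$ is even, $n\ge4$, and there are at most $8\cdot7^{n-1}L^4$ such currents. We claim that
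$$
|\hat\gamma(k)|\le\tfrac12n^2|\hat k|\qquad(k\ne0). \tag{13}
$$
If $n<L$, the walk does not wind around the torus, so its steps add up to zero. We may then subtract from every phase in $\hat\gamma$ its value at the starting site. Each of the $n$ differences is at most $|\hat k|n/2$ in modulus. If $n\ge L$, we use instead $|\hat\gamma|\le n$ and $|\hat k|\ge4/L\ge4/n$. This proves Eq. (13), and therefore $\Pi(k)\preceq\chi\hat k^2$, where
$$
\chi=\frac27\sum_{n=4,6,\dots}n^4\bigl[7\exp(-e^2/32)\bigr]^n. \tag{14}
$$
The series converges precisely when $e^2>32\ln7$.

The two bounds show that, on $\mathcal T$, one has $U_0\in\mathcal C(R)$ with $R=\min(v,\chi\Delta)$. The free propagator on $\mathcal T$ is $K=e^2/\Delta\succeq\sigma^2$. Up to a constant, $u(da)$ is thus the convolution of $U_0$ with a Gaussian of covariance $K-\sigma^2$. By (ii), it belongs to $\mathcal C(R')$ with $R'=R/[1+(K-\sigma^2)R]$. For $a\in\mathcal T$, Eq. (8) now gives
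$$
(da,C[w]\,da)\ge e^2\bigl(a,\Delta(1-KR')a\bigr),\qquad
1-KR'=\frac{1-\sigma^2R}{1-\sigma^2R+KR}. \tag{15}
$$
Here $1-\sigma^2R\succeq\delta$ and $KR\preceq e^2\chi$, while $(a,\Delta a)=\|da\|^2$. We conclude:

**(B)** *If $e^2>32\ln7$, then for every $L$ and every admissible weight*
$$
Z_L[w]\ge Z\equiv\frac{\delta}{\delta+e^2\chi}>0. \tag{16}
$$
*The constant $Z$ depends only on $e$, and $1-Z=O(e^2\exp(-e^2/8))$ as $e\to\infty$.*

To see that this excludes a photon mass, let $\bar w$ be translation invariant and let $c_L(x)$ be the covariance of $F_{12}(0)$ and $F_{12}(x)$. Equation (16) gives
$$
\hat c_L(k)\ge Ze^2\,\frac{\hat k_1^2+\hat k_2^2}{\hat k^2}\qquad(k\neq0). \tag{17}
$$
On the other hand, $F=dA$ forces $\hat c_L(k)=0$ when $k_1=k_2=0$. Comparing the smallest momenta along the axes 1 and 3, we find
$$
\sum_xc_L(x)\Bigl[\cos\frac{2\pi x_1}{L}-\cos\frac{2\pi x_3}{L}\Bigr]\ge Ze^2. \tag{18}
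$$
If one summable function on $\mathbb Z^4$ dominated all the $|c_L|$, the left-hand side would tend to zero as $L\to\infty$. Thus *the field-strength correlations admit no summable bound uniform in the volume*. They decay neither exponentially nor faster than $|x|^{-4}$ by a power. For fermions, this holds at $m_f=0$ and for arbitrarily large $N$.

The same proof reaches every value of the charge if a contact interaction is present. Suppose that $w$ is obtained from an admissible weight by averaging over independent Gaussian link noise of variance $\sigma_0^2$. For fermions this adds a lattice Thirring interaction. One then computes $v$, $\delta$ and $\chi$ with $\sigma^2+\sigma_0^2$ in place of $\sigma^2$. Equations (15) and (16) remain valid under the condition $e^2/16+\sigma_0^2>2\ln7$.

We next show that (A) cannot be improved, even for the weights (2). At fixed $L$ and large $m$, expansion of the logarithm gives
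$$
\log\det(m+D_A)={\rm const}+\frac1{8m^4}\sum_p\cos F_p+O(m^{-6}), \tag{19}
$$
uniformly in $A$, the sum being over plaquettes. Take $N=\lceil8\kappa m^4\rceil$ flavours of mass $m$ and let $m\to\infty$. After normalization, the weight tends to $\exp(\kappa\sum_p\cos F_p)$.

As $\kappa\to\infty$, this weight concentrates on those $F\in V$ whose entries lie in $2\pi\mathbb Z$. These are exactly the points of $\Gamma$, because the integer cohomology of the torus has no torsion. By Eqs. (7) and (8), $C[w]$ tends to $C_*$. Let $Z_*(e)$ be the infimum over $L$ of the smallest eigenvalue of $C_*/e^2$. Together with (A), this shows that $Z_*(e)$ is the best constant in Eq. (16).

Positivity of $Z_*$ persists as the charge increases. Indeed, $\Theta$ is maximal at the origin, so that $Z_*\le1$, and by (iii) it belongs to $\mathcal C(R)$ with $R=(1-Z_*(e))/e^2$. Passing to $e'>e$ amounts to a Gaussian convolution of variance $e'^2-e^2$. Hence (ii) and Eq. (8) give
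$$
Z_*(e')\ge\frac{Z_*(e)}{1+(e'^2-e^2)R}. \tag{20}
$$

For small $e$, by contrast, $Z_*$ vanishes. To see this, consider the Gaussian weight on all closed 2-forms with entries in $2\pi\mathbb Z$. Conditioning on cosets of $\Gamma$ and using Eq. (5) shows that its covariance dominates $C_*$ on $V$. We estimate this covariance as in Eq. (12), calling two plaquettes adjacent when they lie in a common three-dimensional cube.

There are at most $L^4c^n$ connected components of $\ell^1$-norm $2\pi n$, with $c$ an absolute constant, and each has weight at most $\exp(-2\pi^2n/e^2)$. The flux of a closed form through a coordinate 2-torus does not depend on the position of that torus. If $n<L$, some such torus of each orientation misses the support, so all these fluxes vanish. The argument for Eq. (13) then gives $|\hat\gamma(k)|\le{\rm const}\cdot n^2|\hat k|$. For small $e$ we obtain $C_*(k)\preceq{\rm const}\cdot\hat k^2$ uniformly in $L$, whence $Z_*=0$. We have shown:

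**(C)** *The infimum of $Z_L[w]$ over all volumes and all admissible weights is $Z_*(e)$. It is unchanged if only the spinor weights (2) are allowed. There is a critical charge with $0<e_*^2\le32\ln7$ such that $Z_*(e)>0$ for $e>e_*$ and $Z_*(e)=0$ for $e<e_*$.*

The integer-valued field is dual to pure compact electrodynamics with Villain action at $\beta=e^2/4\pi^2$.$^{13}$ The threshold for all matter is thus fixed by a single model which contains no matter.

We finally turn to the spectrum, for the weights (2). This requires an upper bound to accompany Eq. (16). Upper bounds on the renormalized charge were studied by Lüscher,$^{14}$ and reflection positivity of staggered fermions is known.$^{15}$ We derive the form that we need by the method of Ref. 16.

The determinant depends only on the phases of $-{\rm i}D_A$ around closed loops. Around plaquettes these are $-\exp({\rm i}F_p)$, and the four remaining holonomies are averaged in $\bar w$. Hence $\bar w$ has all the symmetries of the lattice.

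Consider the reflection $x_0\to1-x_0$. By a gauge transformation, set $A_0=\pi$ on the links joining $x_0=0$ to $x_0=1$, and $A_0=0$ on those joining $x_0=L/2$ to $x_0=L/2+1$. Let $A_+$ be the potential on the half $1\le x_0\le L/2$, and let $A_-$ be the reflected image of the potential on the other half. With the two halves identified by the reflection, Eq. (2) gives
$$
m+D_A=\begin{pmatrix}M(A_+)&\frac12P_\partial\\[2pt]-\frac12P_\partial&M(A_-)^*\end{pmatrix}. \tag{21}
$$
Here $M$ is $m+D$ on the half lattice, and $P_\partial$ projects onto its two boundary layers. For $m>0$, let $S_\pm$ be the boundary block of $M(A_\pm)^{-1}$. The Schur and Cauchy–Binet formulae yield
$$
\det(m+D_A)=\det M(A_+)\,\overline{\det M(A_-)}\sum_{|I|=|I'|}4^{-|I|}\det S_+[I,I']\;\overline{\det S_-[I,I']}. \tag{22}
$$
Up to a sign, $\det M\cdot\det S[I,I']$ is a minor of $M$, so this representation extends to $m=0$. Taking the product over flavours, we obtain $w=\sum_jG_j(A_+)\overline{G_j(A_-)}$.

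For an arbitrary 2-form $h$, let $Y(h)$ be the first integral in Eq. (7) with $y=h$. We write it as an integral over $A_\pm$, with the regulator $\exp(-\epsilon\|A_+\|^2-\epsilon\|A_-\|^2)$. At fixed $F$, the regulator averages $w$ over holonomies with a Gaussian whose width diverges as $\epsilon\to0$. After division by a constant independent of $h$, the regulated integral therefore tends to $Y(h)$.

On the plaquettes cut by the reflection planes, $F=\pm(A_+-A_-)$. The Gaussian factors of these plaquettes are Fourier transforms of positive measures, in which $h$ enters only through phases. At $h=0$ this proves reflection positivity. For general $h$, the Cauchy–Schwarz inequality gives
$$
Y(h)^2\le Y(h_+)Y(h_-), \tag{23}
$$
where $h_\pm$ is the symmetric extension of one half of $h$, set to zero on the cut plaquettes.

Now $Y(h)=\exp(-\|h-Ph\|^2/2e^2)\,u(Ph)$ attains its maximum, since $u$ is periodic. Choose a maximizer with the fewest non-zero entries. If it has any, cut through one of them. By Eq. (23), both $h_+$ and $h_-$ are maximizers, and one of them has fewer non-zero entries. This is a contradiction, so $h=0$ is a maximizer. Equation (8) then gives $C[w]\preceq e^2$.

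It follows that $|c_L(x)|\le e^2$, so pointwise limits $c(x)$ exist along subsequences $L\to\infty$. Fix one, and assume $e^2>32\ln7$. Write $k=(k_0,\mathbf p)$, $s=\hat k_0^2$ and $q=\hat{\mathbf p}^2$. The two bounds on $C[w]$ become, almost everywhere,
$$
\frac{Z}{s+q}\le g(s)\equiv\frac{\hat c(k_0,\mathbf p)}{e^2(\hat p_1^2+\hat p_2^2)}\le\frac1{s+q}. \tag{24}
$$

Let $c(t,\mathbf p)$ be the spatial Fourier transform of $c$. By reflection positivity, the matrix $c(t+t'-1,\mathbf p)$ with $t,t'\ge1$ is positive semidefinite for almost every $\mathbf p$. Also $c(t,\mathbf p)\to0$ as $t\to\infty$, because $\hat c$ is bounded. Hamburger's theorem gives a positive measure $\rho_{\mathbf p}$ on $(-1,1)$ with
$$
c(t,\mathbf p)=e^2(\hat p_1^2+\hat p_2^2)\int\lambda^{t-1}\,d\rho_{\mathbf p}(\lambda),\qquad t\ge1. \tag{25}
$$
This is the spectral measure of the transfer matrix at momentum $\mathbf p$. For $\lambda=\exp(-E)>0$, the variable $\omega=(1-\lambda)^2/\lambda$ equals $4\sinh^2(E/2)$. The free lattice photon has $\omega=q$.

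Put $W_\lambda(s)=(1-\lambda)^2+\lambda s$. Abel summation of the Fourier series gives
$$
g(s)={\rm const}+\int\frac{2(1-\lambda)-s}{W_\lambda(s)}\,d\rho_{\mathbf p},\qquad
g(s)-g(s')=(s'-s)\int\frac{(1-\lambda^2)\,d\rho_{\mathbf p}}{W_\lambda(s)W_\lambda(s')}. \tag{26}
$$
By continuity, Eqs. (24) and (26) hold for all $s,s'\in(0,4)$.

Let $\nu=8/Z$ and $q<Z/4$, and suppose that $\rho_{\mathbf p}$ gives no weight to the set $\{\lambda>0,\ \omega\le\nu q\}$. Then $W_\lambda(2\nu q)\le3W_\lambda(q)$ holds $\rho_{\mathbf p}$-almost everywhere. Equation (26) gives
$$
g(q)-g(\nu q)\le3\,[g(\nu q)-g(2\nu q)]\le3g(\nu q). \tag{27}
$$
By Eq. (24), this implies $Z/2\le4/(\nu+1)$, which is false. Hence that set carries spectral weight.

More can be said when $Z$ is close to one. For $q<1$, define
$$
\mathcal Dg=g(q)-3g(2q)+3g(3q)-g(4q),\qquad
d\tau=\frac{6q^3(1-\lambda^2)\,d\rho_{\mathbf p}}{\prod_{j=1}^4W_\lambda(jq)}. \tag{28}
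$$
The operation $\mathcal D$ annihilates quadratic polynomials. Applying it to Eq. (26), and writing $z_j=(j+1)q\,g(jq)\in[Z,1]$, we find
$$
\int\lambda^2\,d\tau=\mathcal Dg=\frac1q\Bigl(\frac{z_1}2-z_2+\frac{3z_3}4-\frac{z_4}5\Bigr)\ge\frac{25Z-24}{20q}, \tag{29}
$$
$$
\int W_\lambda(-q)^2\,d\tau=\mathcal D\bigl[(s+q)^2g\bigr]=q\,(2z_1-9z_2+12z_3-5z_4)\le14q(1-Z). \tag{30}
$$
Since $W_\lambda(-q)=\lambda(\omega-q)$, we arrive at the last statement:

**(D)** *Let $e^2>32\ln7$, and take any number of staggered flavours with any masses $m_f\ge0$. In every infinite-volume limit, and for almost every $\mathbf p$ with $\hat{\mathbf p}^2<Z/4$, the field strength creates excitations whose energy obeys*
$$
4\sinh^2(E/2)\le 8\hat{\mathbf p}^2/Z. \tag{31}
$$
*If moreover $Z>24/25$, then the spectral measure, filtered into the probability measure proportional to $\lambda^2\,d\tau$, satisfies*
$$
\Bigl\langle\bigl(\omega/\hat{\mathbf p}^2-1\bigr)^2\Bigr\rangle\le\frac{280\,(1-Z)}{25Z-24}=O\bigl(e^2\exp(-e^2/8)\bigr). \tag{32}
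$$

Thus the photon energy vanishes at least linearly with the momentum. At large charge it follows the free dispersion law up to an exponentially small relative spread, uniformly down to zero fermion mass.

Our results concern the theory at fixed lattice spacing and with non-negative matter weight. Equation (32) bounds the width of the photon but does not prove an exact one-particle pole. For $e<e_*$, statement (C) says that no lower bound on $Z_L$ holds for all matter at once; it does not say that a given spinor theory has a massive photon. In particular, we have not settled the case of massless fermions at weak coupling without a contact interaction. For $e>e_*$, the conclusion sought in Ref. 1 holds for the full dynamics, and neither the Higgs nor the Schwinger mechanism can operate with any admissible matter.

&nbsp;

**REFERENCES**

1. G. Esposito, "A spinorial perspective on massless photons", arXiv preprint (January 2007).
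2. J. Schwinger, "Gauge invariance and mass. II", *Phys. Rev.* **128**, 2425 (1962).
3. A. H. Guth, "Existence proof of a nonconfining phase in four-dimensional U(1) lattice gauge theory", *Phys. Rev. D* **21**, 2291 (1980).
4. J. Fröhlich and T. Spencer, "Massless phases and symmetry restoration in Abelian gauge theories and spin systems", *Commun. Math. Phys.* **83**, 411 (1982).
5. C. Borgs and F. Nill, "No Higgs mechanism in scalar lattice QED with strong electromagnetic coupling", *Phys. Lett. B* **171**, 289 (1986).
6. J. Dimock, "QED on a lattice: I. Infrared asymptotic freedom for bounded fields", *Ann. Inst. H. Poincaré Phys. Théor.* **48**, 355 (1988).
7. J. Dimock and T. R. Hurd, "A renormalization group analysis of infrared QED", *J. Math. Phys.* **33**, 814 (1992).
8. C. Vafa and E. Witten, "Restrictions on symmetry breaking in vector-like gauge theories", *Nucl. Phys. B* **234**, 173 (1984).
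9. J. B. Kogut, E. Dagotto and A. Kocić, "A supercomputer study of strongly coupled QED", *Nucl. Phys. B* **317**, 271 (1989).
10. O. Regev and N. Stephens-Davidowitz, "An inequality for Gaussians on lattices", *SIAM J. Discrete Math.* **31**, 749 (2017).
11. M. Aizenman, M. Harel, R. Peled and J. Shapiro, "Depinning in integer-restricted Gaussian fields and BKT phases of two-component spin models", arXiv:2110.09498.
12. D. Bhattacharya, "The marginal sine-Gordon field theory", arXiv:2611.29024.
13. M. E. Peskin, "Mandelstam–'t Hooft duality in Abelian lattice models", *Ann. Phys. (N.Y.)* **113**, 122 (1978).
14. M. Lüscher, "Charge screening and an upper bound on the renormalized charge in lattice QED", *Nucl. Phys. B* **341**, 341 (1990).
15. M. Salmhofer and E. Seiler, "Proof of chiral symmetry breaking in strongly coupled lattice gauge theory", *Commun. Math. Phys.* **139**, 395 (1991).
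16. J. Fröhlich, B. Simon and T. Spencer, "Infrared bounds, phase transitions and continuous symmetry breaking", *Commun. Math. Phys.* **50**, 79 (1976).
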